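\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\title{Boundary blow-up for the polyharmonic Moser--Trudinger equation: a sharp dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\maketitle

\begin{abstract}
Let $u_k>0$ solve $(-\Delta)^mu_k=\lambda_ku_ke^{mu_k^2}$ in a smooth bounded domain $\Omega\subset\R^{2m}$, with Dirichlet conditions, bounded energy and $\lambda_k\to0$. Martinazzi and Struwe asked whether the concentration points of such a sequence stay away from $\de\Omega$. Druet and Thizy showed that they do in dimension $2$. We settle all other dimensions. In dimension $4$ they do, on every domain. In every dimension $2m\ge6$ there is a domain with real-analytic boundary on which the maximum points of such a sequence converge to a boundary point.
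\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{2m}$ be a bounded domain with smooth boundary. We study sequences of smooth solutions of
\begin{equation}\label{eq}
(-\Delta)^mu_k=\lambda_ku_ke^{mu_k^2},\qquad u_k>0\qquad\text{in }\Omega,
\end{equation}
\begin{equation}\label{bc}
u_k=\de_\nu u_k=\dots=\de_\nu^{m-1}u_k=0\qquad\text{on }\de\Omega,
\end{equation}
for which
\begin{equation}\label{en}
0<\lambda_k\to0,\qquad\int_\Omega u_k(-\Delta)^mu_k\,dx\to\Lambda\in\,]0,\infty[.
\end{equation}
Such functions are critical points of the Adams functional $\int_\Omega e^{mu^2}dx$ on spheres of $H^m_0(\Omega)$. We recall the part of Martinazzi's description of their blow-up that we need; see \cite{mar} or \cite[Theorem 1]{MS}.

\begin{trm}[Martinazzi]\label{t1}
Assume \eqref{eq}--\eqref{en}. Along a subsequence there are points $x_k^{(i)}\to x^{(i)}\in\overline\Omega$, $1\le i\le I$, with $I\geq1$, such that $u_k(x_k^{(i)})\to\infty$ and
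\begin{equation}\label{pt}
\lambda_k\min_i|x-x_k^{(i)}|^{2m}\,u_k^2(x)e^{mu_k^2(x)}\le C\qquad\text{in }\Omega .
\end{equation}
Moreover $u_k\to0$ in $C^{2m-1}_{\loc}(\overline\Omega\setminus S)$, where $S=\{x^{(1)},\dots,x^{(I)}\}$.
\end{trm}

Martinazzi and Struwe \cite{MS}, following Druet \cite{dru} and Struwe \cite{str}, proved that $\Lambda$ is an integer multiple of $\Lambda_1:=(2m-1)!\,|S^{2m}|$. They left open whether the concentration points are isolated, whether they are simple, and whether they stay away from $\de\Omega$. For $m=1$ Druet and Thizy \cite{DT} answered all three questions affirmatively. We answer the last one for all $m\ge2$.

\begin{trm}\label{t2}
Let $m=2$. Then $S\subset\Omega$ in Theorem \ref{t1}, for every smooth bounded domain $\Omega\subset\R^4$.
\end{trm}

\begin{trm}\label{t3}
Let $m\ge3$. There is a domain $\Omega\subset\R^{2m}$, obtained from the unit ball by removing finitely many disjoint closed balls, and a sequence satisfying \eqref{eq}--\eqref{en} whose maximum points converge to a point $p\in\de\Omega$. In particular $p\in S$.
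\end{trm}

Together with \cite{DT}, these results show that \emph{concentration at the boundary is excluded on all smooth domains if and only if $2m\le4$}. The sequence of Theorem \ref{t3} also has peaks of non-comparable heights, which is impossible for $m=1$ by \cite{DT}.

Theorem \ref{t3} contrasts with what is known for the $Q$-curvature equation $(-\Delta)^mu=\lambda e^{2mu}$ with Dirichlet conditions. There the boundary is free of concentration in every dimension, by Robert and Wei \cite{RW} and Martinazzi and Petrache \cite{MP}. The threshold found here comes from the half-space $\{y_{2m}>0\}$. For $m=2$, a non-negative biharmonic function with zero Dirichlet data is increasing in the normal direction unless it vanishes, and so it pushes any bubble inwards. For $m\ge3$, the polyharmonic function $y_{2m}^m|y-e_{2m}|^2$ has an interior zero, at which a bubble can be trapped.

We use several earlier ideas. Bubbling solutions in the plane were constructed by finite-dimensional reduction by del Pino, Musso and Ruf \cite{DMR}, and our function $\cE$ below is the analogue of theirs. Grossi, Mancini, Naimen and Pistoia \cite{GMNP} and Martinazzi, Thizy and V\'etois \cite{MTV} attached a bubble at a point where a background solution is slightly negative. Their solutions change sign, whereas for $m\geq3$ the bubble can fill in the negative region. The imitation of a potential by many small holes goes back to Cioranescu and Murat \cite{CM}. For Liouville theorems related to Lemma \ref{lim}, under other boundary conditions, see Sun and Xiong \cite{SX}.

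Theorem \ref{t2} is proved in Section \ref{s2} and Theorem \ref{t3} in Section \ref{s3}. Three technical lemmas are deferred to the Appendix. We put $n=2m$ and $E(x)=2\log(1/|x|)$, so that $(-\Delta)^mE=\Lambda_1\delta_0$, and we normalize all Green functions to have this singularity. Elliptic estimates and Boggio's formulas can be found in \cite[Chapter 2]{GGS}. The letter $C$ stands for constants that do not depend on the small or large parameter under consideration.

\section{Proof of Theorem \ref{t2}}\label{s2}

Let $m=2$ and suppose that $d_k:=\min_i\dist(x_k^{(i)},\de\Omega)\to0$. We pass to subsequences freely, and assume that the minimum is attained for $i=1$. Dilate by $1/d_k$ and apply a rigid motion, so that the point of $\de\Omega$ nearest to $x_k^{(1)}$ goes to $0$ and $x_k^{(1)}$ goes to $e_4$. The new domains $\Omega_k$ converge locally smoothly to $\R^4_+=\{y_4>0\}$, and $u_k$ becomes a function $U_k>0$ with
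$$\Delta^2U_k=V_kU_k,\qquad V_k:=\lambda_kd_k^4e^{2U_k^2},\qquad U_k(e_4)\to\infty .$$
Each rescaled sequence $x_k^{(i)}$ either converges or tends to infinity. Let $Y$ be the set of limits. Then $e_4\in Y\subset\{y_4\ge1\}$ by the choice of $d_k$. Fix $R_0$ with $Y\subset B_{R_0/2}$.

\subsection{The limit in the half-space}

Extended by zero, $U_k$ is bounded in $H^2_{\loc}(\R^4)$, because $\|\nabla^2U_k\|_{L^2}\le C$ and $U_k$ vanishes outside $\Omega_k$. By \eqref{pt}, $\Delta^2U_k$ is locally bounded away from $Y$. Elliptic estimates then show that
\begin{equation}\label{V0}
U_k\le C(K)\quad\text{and}\quad V_k\to0\quad\text{uniformly on }K\cap\Omega_k
\end{equation}
for every compact $K\subset\R^4\setminus Y$. We shall use the identity
\begin{equation}\label{id}
\Delta^2(y_4^2\eta)=y_4^2\Delta^2\eta+8y_4\de_4\Delta\eta+4\Delta\eta+8\de_4^2\eta .
\end{equation}

\begin{lemma}\label{doub}
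Set $I_k(R)=\int_{B_R\cap\Omega_k}U_k\,dy$. There is a constant $C$ such that $I_k(3R)\le CI_k(R)$ for every $R\ge R_0$ and $k\ge k_0(R)$.
\end{lemma}

\begin{proof}
Rescale so that $4R=1$. Let $\eta=(1-|y|)_+^A$ and $s=A/(1-|y|)$. For $\frac14\le|y|<1$ we have
$$\Delta^2\eta=s^4\eta\,(1+O(A^{-1})),\qquad\Delta\eta=s^2\eta\,(1+O(A^{-1})),$$
and also $y_4\de_4\Delta\eta=O(y_4^2s^3\eta)$ and $\de_4^2\eta\ge-Cs\eta$. For a large fixed $A$, \eqref{id} gives $\Delta^2(y_4^2\eta)\ge\frac12(y_4^2s^4+s^2)\eta$ in this region.

Now replace $y_4$ by the signed distance $\delta_k$ from $\de\Omega_k$, which tends to $y_4$ smoothly. Since $y\cdot\nabla\delta_k=\delta_k+o(1)$, the additional terms are $o(1)(|\delta_k|s^3+s^2)\eta$. Hence
$$\Delta^2(\delta_k^2\eta)\ge\tfrac14(\delta_k^2s^4+s^2)\eta\qquad\text{for }\tfrac14\le|y|<1 .$$
Test the equation with $\zeta\delta_k^2\eta$, where $\zeta$ is smooth, vanishes on $B_{1/8}$ and equals $1$ outside $B_{1/4}$. There are no boundary terms. By \eqref{V0} and $U_k>0$, the term containing $V_k$ can be absorbed. We obtain $\int_{|y|>1/4}U_ks^2\eta\,dy\le C\int_{B_{1/4}}U_k\,dy$, which proves the claim.
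\end{proof}

Boggio's Green function of $\R^4_+$ is $\Gamma_+(x,y)=E(x-y)+H_+(x,y)$, where
$$H_+(x,y)=2\log|x-\bar y|-1+\frac{|x-y|^2}{|x-\bar y|^2},\qquad\bar y=(y',-y_4).$$
It satisfies $\Gamma_+(x,y)=O(y_4^2|y|^{-4})$ as $|y|\to\infty$, and
\begin{equation}\label{push}
(\de_{x_4}+\de_{y_4})H_+(x,y)=\frac{16x_4y_4(x_4+y_4)}{|x-\bar y|^4}>0 .
\end{equation}

\begin{lemma}\label{lim}
The functions $W_k:=U_k/I_k(R_0)$ converge in $L^1_{\loc}$ to
$$W=\int\Gamma_+(x,\cdot)\,d\nu(x)+ay_4^2+by_4^3\not\equiv0,$$
where $\nu\ge0$ is a measure on $Y$ and $a,b\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{doub}, $W_k$ is bounded in $L^1_{\loc}$. By \eqref{V0} it is then precompact in $C^3$ away from $Y$, up to the boundary. Near $Y$ the non-negative measures $\Delta^2W_k$ are bounded, so there $W_k$ is precompact in $L^1$ and bounded in every $L^s$, $s<\infty$. The limit $W\ge0$ has integral $1$ over $B_{R_0}$, and $\int_{B_R}W$ grows at most polynomially. It satisfies the Dirichlet conditions, and $\Delta^2W=\Lambda_1\nu$ with $\nu\geq0$ supported in $Y$.

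The function $\Psi=W-\int\Gamma_+(x,\cdot)\,d\nu(x)$ is biharmonic, with zero Dirichlet data and polynomial growth. Scaled elliptic estimates show that it is a polynomial, divisible by $y_4^2$. If $\Psi\not\equiv0$, its leading homogeneous part $P$, of degree $d$, is biharmonic and non-negative in $\R^4_+$.

Let $\varphi=y_4^2|y|^{-\alpha}$ with $\alpha=d+2$. By homogeneity, the boundary terms in Green's formula for $P$ and $\varphi$ on the half-spheres of radii $1$ and $2$ cancel. Thus $P\Delta^2\varphi$ has integral zero over the half-annulus between them. On the other hand \eqref{id} gives
$$|y|^{\alpha+2}\Delta^2\varphi=4\alpha(\alpha-4)+\alpha(\alpha+2)(\alpha-4)(\alpha-6)\frac{y_4^2}{|y|^2},$$
which is positive if $d\ge4$. Hence $d\le3$ and $\Psi=y_4^2(a+c\cdot y'+by_4)$. Finally $W\ge0$ implies $a+c\cdot y'+by_4\ge-C|y|^{-4}$ for large $|y|$, so that $c=0$ and $a,b\ge0$.
\end{proof}

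\subsection{The balance of forces}

Let $K\subset\R^4_+$ be a union of small disjoint closed balls centred at the points of $Y$. By \eqref{V0} there is $T$ such that $U_k<T$ near $\de K$ for all large $k$. Define
$$d\nu_k=\frac{V_kW_k}{\Lambda_1}1_{K\cap\{U_k>T\}}\,dy=\theta_k\,d\pi_k,$$
where $\pi_k$ is a probability measure. This is possible since $U_k(e_4)\to\infty$. Near $K$ we have $\Delta^2W_k=\Lambda_1\nu_k+o(1)W_k$. We may therefore assume that $\theta_k\to\theta$ and $\pi_k\rightharpoonup\pi$, with $\nu=\theta\pi$, and that
$$h_k:=W_k-E*\nu_k\ \to\ h:=\theta\int H_+(x,\cdot)\,d\pi(x)+ay_4^2+by_4^3\qquad\text{in }C^1(K).$$

The density of $\nu_k$ on $K$ is a function of $U_k$ that vanishes near $\de K$. Hence $\int\de_4W_k\,d\pi_k=0$. Also $\int\de_4(E*\nu_k)\,d\pi_k=0$, because $\de_4E$ is odd. It follows that $\int\de_4h\,d\pi=0$, that is,
$$\frac\theta2\iint(\de_{x_4}+\de_{y_4})H_+\,d\pi\,d\pi+\int(2ay_4+3by_4^2)\,d\pi=0 .$$
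By \eqref{push} this forces $\theta=a=b=0$, contradicting $W\not\equiv0$. Theorem \ref{t2} is proved.\hfill$\square$

\section{Proof of Theorem \ref{t3}}\label{s3}

From now on $m\ge3$. Let $B$ be the unit ball, let $p\in\de B$, and put $\varrho(y)=1-|y|^2$. The Green function of $B$ is
\begin{equation}\label{bog}
\Gamma_0(x,y)=\int_0^{\Xi}\frac{s^{m-1}}{1-s}\,ds>0,\qquad\Xi=\frac{\varrho(x)\varrho(y)}{|x-y|^2+\varrho(x)\varrho(y)} .
\end{equation}

\subsection{Strategy of the proof}

We construct solutions with several interior bubbles, whose joint field has a tiny negative region at distance of order $\sigma$ from $p$. One further, much higher, bubble is placed in this region. The domain is chosen so that the region approaches $p$ as $\lambda\to0$.

We use two kinds of Dirichlet kernels $\Gamma(x,y)=E(x-y)+H(x,y)$:
\begin{itemize}
\item the Green function $\Gamma_\Omega$ of $(-\Delta)^m$ in a \emph{perforated ball} $\Omega$, that is, $B$ minus finitely many disjoint closed balls contained in $B$;
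\item the Green function $\Gamma_V$ of $(-\Delta)^m+\Lambda_1V$ in $\Omega=B$, where $0\le V\in C_c^\infty(B)$.
\end{itemize}
We write $\Gamma f=\int\Gamma(x,\cdot)f(x)\,dx$, and similarly for measures. Note that
\begin{equation}\label{res}
\Gamma_{V'}=\Gamma_V-\Gamma_V(V'-V)\Gamma_{V'} .
\end{equation}
For both kinds of kernel, $\Gamma-\Gamma_0$ equals $\varrho(x)^m\varrho(y)^m$ times a smooth function near $(p,p)$.

Let $\psi$ satisfy the Dirichlet conditions and be smooth near $p$. We extend $q=\psi/\varrho^m$ across $\de B$ near $p$ by a fixed linear extension operator which is continuous in every $C^l$. Let $\cU$ be a small ball centred at $p$, whose closure avoids the holes or $\supp V$; it will be fixed in Section \ref{sdes}. We call $\psi$ \emph{admissible} if
\begin{itemize}
\item $\nabla^2q>0$ on $\overline\cU$, and $q$ has a critical point $y(\psi)\in\cU$;
\item $\psi\ge c\dist(\cdot,\de\Omega)^m$ in $\Omega\setminus\cU$ for some $c>0$.
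\end{itemize}
In this case we set
$$D(\psi)=q(y(\psi)),\qquad t(\psi)=\varrho(y(\psi)).$$

A \emph{configuration} is a list $z=(x_j,\beta_j)_{1\le j\le J}$ of weights $\beta_j>0$ and distinct points $x_j\in\Omega\setminus\overline\cU$, lying outside $\supp V$ in the second case. We put $\psi_z=\sum_j\beta_j\Gamma(x_j,\cdot)$ and write $y(z)$, $D(z)$, $t(z)$ for the quantities attached to $\psi_z$. With the universal constants $h_0,h_1$ defined after \eqref{h} below, let
\begin{align*}
\cE(z)&=\sum_{i\ne j}\beta_i\beta_j\Gamma(x_i,x_j)+\sum_j\beta_j^2\Big(H(x_j,x_j)-\frac2m\log\beta_j+\frac1m-h_0\Big),\\
\cF(z)&=\frac1{\Lambda_1}\int_\Omega\psi_z^2\,dy-\frac{h_1}2\sum_j\beta_j^4 .
\end{align*}
These functions are smooth. Up to small errors, the interior bubbles will be governed by the equation $\nabla(\cE+\lambda\cF)=0$. The next result is proved in Section \ref{sdes}.

\begin{prop}\label{des}
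There are a perforated ball $\Omega$ and a smooth curve of configurations $z(\sigma)$, defined for $\sigma$ near $0$, with the following properties, where $z_*=z(0)$ and $\tau=z'(0)$.
\begin{itemize}
\item[(a)] $\psi_{z_*}$ is admissible, $t(z(\sigma))=\sigma$ and $D(z(\sigma))=-\sigma^8$.
\item[(b)] $\nabla\cE(z(\sigma))=\sigma^9\mathbf v+O(\sigma^{10})$ for some vector $\mathbf v$, and $\ker\nabla^2\cE(z_*)=\R\tau$.
\item[(c)] $\mathbf v\cdot\tau$ and $\nabla\cF(z_*)\cdot\tau$ are non-zero and have opposite signs.
\end{itemize}
\end{prop}

\subsection{The profile of a bubble}

Let $\omega(y)=-\log(1+|y|^2)$ and $Q=c_0e^{2m\omega}$, where $c_0=2^{2m}(2m-1)!/\Lambda_1$. Then $\int Q\,dy=1$ and $\omega=\cI Q$, where
$$\cI f:=E*f-(E*f)(0).$$
Let $\cX$ be the space of continuous functions on $\R^n$ with $w(0)=0$ and $\|w\|:=\sup|w|/\log(2+|y|)<\infty$. Set $Z(y)=y/(1+|y|^2)$ and $\cX'=\{w\in\cX:\int QwZ\,dy=0\}$. Fix $\chi_1\in C_c^\infty(]-\frac12,\frac12[)$ equal to $1$ on $[-\frac14,\frac14]$, and define
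$$Q_\kappa(w)=c_0(1+\kappa w)e^{2mw+m\kappa w^2}\chi_1(\kappa w).$$
Where $w\le0$ and $\chi_1(\kappa w)\ne0$, the exponent is at most $\frac32mw$. Hence $(\kappa,w)\mapsto Q_\kappa(w)$ is smooth near $(0,\omega)$, as a map from $\R\times\cX$ into the space of functions that are $O((1+|y|)^{-n-1})$.

By Lemma \ref{lin} and the implicit function theorem, for small $\kappa$ the equation $w=\cI Q_\kappa(w)+\ell\cdot Z$ has a unique solution $(\omega_\kappa,\ell)\in\cX'\times\R^n$ near $(\omega,0)$, and it is smooth in $\kappa$. By uniqueness $\omega_\kappa$ is radial and $\ell=0$. The linearizations
$$\mathcal L_\kappa(\phi,\ell)=\phi-\cI\big(Q_\kappa'(\omega_\kappa)\phi\big)-\ell\cdot Z$$
are uniformly invertible from $\cX'\times\R^n$ to $\cX$. The functions
$$M(\kappa)=\int Q_\kappa(\omega_\kappa)\,dy=1+O(\kappa),\qquad N(\kappa)=2\int\log|y|\,Q_\kappa(\omega_\kappa)\,dy$$
are smooth, and $\omega_\kappa=-2M(\kappa)\log|y|+O(1)$ for $|y|\ge1$, uniformly in $\kappa$. So
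\begin{equation}\label{h}
h(\kappa):=\frac1M\Big(\frac{1-M}\kappa+N\Big)+\frac1m\log\frac{c_0\Lambda_1}{M^2}
\end{equation}
is smooth near $0$. We set $h_0=h(0)$ and $h_1=h'(0)$.

\subsection{Reduction to finitely many equations}

Take $\Omega$ from Proposition \ref{des}, and let $\Gamma=\Gamma_\Omega$. By (b) and (c), the map $(\xi,\mu)\mapsto\nabla^2\cE(z_*)\xi+\mu\nabla\cF(z_*)$ is an isomorphism from $\tau^\perp\times\R$ onto $\R^{(n+1)J}$. The preimage $(\xi_*,\mu_*)$ of $-\mathbf v$ has $\mu_*>0$, as one sees by taking the scalar product with $\tau$.

For small $\sigma>0$, and $(\xi,\mu,\zeta,s)$ in a fixed small closed ball about $(\xi_*,\mu_*,0,m/16)$, set
\begin{equation}\label{par}
z=z(\sigma)+\sigma^9\xi,\quad\lambda=\mu\sigma^9,\quad x_0=y(z)+\sigma^6\zeta,\quad\beta_0=\frac{s\,\sigma^{m+8}}{|\log\sigma|} .
\end{equation}
Then $\varrho(x_0)=\sigma+O(\sigma^6)$. For $0\le j\le J$ define the large number $\gamma_j$, and then $\kappa_j,b_j,r_j$, by
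$$\frac{M(\gamma_j^{-2})}{\gamma_j}=\sqrt\lambda\,\beta_j,\qquad\kappa_j=\gamma_j^{-2},\qquad b_j=\frac1{\sqrt\lambda\,\gamma_j},\qquad r_j^n=c_0\Lambda_1b_j^2e^{-m\gamma_j^2}.$$
We have $\sigma^{-4}\le\gamma_j\le\sigma^{-C}$. We write $O(\sigma^\infty)$ for quantities, such as $e^{-\sqrt{\gamma_j}}$, that are $O(\sigma^l)$ for every $l$. All estimates are uniform in $(\xi,\mu,\zeta,s)$.

In terms of $v=u/\sqrt\lambda$, our problem reads
$$v=\Gamma g(v),\qquad g(v)=\Lambda_1^{-1}\lambda ve^{m\lambda v^2}.$$
Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. The function $g_0(v)=g(v)(1-\chi(\sqrt\lambda\,v))$ satisfies
\begin{equation}\label{g0}
|g_0(v)-\Lambda_1^{-1}\lambda v|\le C\lambda^2|v|^3,\qquad|g_0'(v)|\le C\lambda .
\end{equation}
Let
$$P_j(w)=c_0(1+\kappa_jw)e^{2mw+m\kappa_jw^2}\chi\big((\gamma_j+w/\gamma_j)_+\big)\geq0 .$$
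Given $w_j\in\cX'$, let $\nu_j$ be the image of the measure $b_jP_j(w_j)\,dy$ under $y\mapsto x_j+r_jy$. The constants are chosen so that
\begin{equation}\label{match}
(g-g_0)(v)\,dx=d\nu_j\quad\text{wherever}\quad v(x_j+r_jy)=b_j(\gamma_j^2+w_j(y))>0 .
\end{equation}
Given also $\varphi\in C^{n-1}(\overline\Omega)$ satisfying the Dirichlet conditions, put
$$v=\sum_{j=0}^J\Gamma\nu_j+\varphi,\qquad\Phi_j=v-E*\nu_j .$$
Let $\mathcal B_j$ be the ball of radius $e^{-\gamma_j/4}$ about $x_j$. Let $\eta_j$ be a cut-off function equal to $1$ on $\mathcal B_j$ and supported in the ball of twice the radius. We first solve, for $\varphi$ and $(w_j,\ell_j)\in\cX'\times\R^n$, the system
\begin{equation}\label{sys}
\begin{split}
\varphi&=\Gamma g_0(v),\\
w_j&=\cI P_j(w_j)+b_j^{-1}\big[\eta_j\cdot(\Phi_j-\Phi_j(x_j))\big](x_j+r_j\,\cdot\,)+\ell_j\cdot Z .
\end{split}
\end{equation}

\begin{lemma}\label{fix}
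For small $\sigma$, system \eqref{sys} has a unique solution with
$$\|\varphi\|_{C^{n-1}}\le\sqrt\lambda,\qquad\|w_j-\omega_{\kappa_j}\|+|\ell_j|\le e^{-\sqrt{\gamma_j}}.$$
It depends continuously on $(\xi,\mu,\zeta,s)$. The measure $\nu_j$ has mass $\beta_j+O(\sigma^\infty)$ and is supported within distance $Ce^{-\gamma_j/2}$ of $x_j$. Moreover
\begin{equation}\label{phi}
\varphi=\lambda\Lambda_1^{-1}\Gamma\psi_z+O(\lambda^2)\qquad\text{in }C^{n-1}(\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let the unknowns satisfy the stated bounds, and drop the index $j$. Since $M=1+O(\gamma^{-2})$, we have
\begin{equation}\label{wlog}
w=-2\log|y|+O(1)\qquad\text{for }1\le|y|\le e^{\gamma^2},
\end{equation}
and $w<-\gamma^2$ for larger $|y|$. As $P(w)=0$ for $w\le\gamma-\gamma^2$, this gives the assertion on the support of $\nu$.

The functions $P(w)$ and $Q_\kappa(w)$ differ only where $1/\gamma\le1+\kappa w\le3/4$. There
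$$2mw+m\kappa w^2=mw+mw(1+\kappa w)\le mw-m\gamma/4 .$$
By \eqref{wlog}, $P-Q_\kappa$ and its derivative in $w$ are $O(e^{-\gamma/2}|y|^{-n})$ and are supported in $1\le|y|\le e^{\gamma^2}$. So the map $w\mapsto\cI(P(w)-Q_\kappa(w))\in\cX$ has size and Lipschitz constant $O(e^{-\gamma/3})$. We also obtain the mass of $\nu$, and
\begin{equation}\label{val}
(E*\nu)(x_j)=b\big(2M(\kappa)\log(1/r)-N(\kappa)\big)+O(\sigma^\infty).
\end{equation}

On $\supp\eta_j$ the $C^2$ norm of $\Phi_j$, and its Lipschitz constant with respect to the unknowns, are at most $\sigma^{-C}$. Thus the term of \eqref{sys} containing $\Phi_j$ has size and Lipschitz constant $O(e^{-\gamma/5})$ in $\cX$. Finally, $v$ is bounded in every $L^l$, $l<\infty$, and is uniformly Lipschitz in the unknowns with values in $L^l$. By \eqref{g0} and $W^{n,l}$ estimates, $\Gamma g_0(v)$ has size and Lipschitz constant $O(\lambda)$ in $C^{n-1}$.

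Now write the second equation of \eqref{sys} as an equation for $\mathcal L_\kappa(w-\omega_\kappa,\ell)$ and invert $\mathcal L_\kappa$. The only term not yet estimated is quadratic in $w-\omega_\kappa$. We obtain a contraction of the stated set, which depends continuously on the parameters. At the fixed point $v-\psi_z=O(\lambda)$ in every $L^l$, since $\beta_0\le\lambda$. So \eqref{phi} follows from \eqref{g0}.
\end{proof}

\begin{lemma}\label{red}
Suppose that the solution of \eqref{sys} satisfies
\begin{equation}\label{fin}
v(x_j)=b_j\gamma_j^2,\qquad\int\nabla\Phi_j\,d\nu_j=0\qquad(0\le j\le J).
\end{equation}
Then $u=\sqrt\lambda\,v$ is a smooth solution of $(-\Delta)^mu=\lambda ue^{mu^2}$ with Dirichlet conditions. Its energy tends to $(J+1)\Lambda_1$ as $\sigma\to0$, and its maximum is attained only in $\mathcal B_0$.
\end{lemma}

\begin{proof}
Multiply the gradient of the equation for $w_j$ by $P_j(w_j)$ and integrate. The left side gives zero, being the gradient of a compactly supported function. The term $\cI P_j(w_j)$ gives zero because $\nabla E$ is odd, and the next term gives zero by \eqref{fin}. The matrix $\int P_j(w_j)\nabla Z\,dy$ is close to $\int Q\nabla Z\,dy$, which is a positive multiple of the identity. Hence $\ell_j=0$.

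By \eqref{sys} and \eqref{fin} it follows that $u(x_j+r_jy)=\gamma_j+w_j(y)/\gamma_j$ in $\mathcal B_j$. By \eqref{wlog} this is at least $\frac12-o(1)$. Outside the balls $\mathcal B_j$, the bound $|\Gamma(x,y)|\le2|\log|x-y||+C|\log\sigma|$ for $x\in\supp\nu_j$ gives $|u|\le\frac12+o(1)$, so that $g(v)=g_0(v)$ there. With \eqref{match} we conclude that $v=\Gamma g(v)$. Since $v$ is bounded, it is smooth. The energy equals
$$\lambda\Lambda_1\int_\Omega vg(v)\,dx=\Lambda_1\sum_{j=0}^J\int(1+\kappa_jw_j)P_j(w_j)\,dy+o(1)\to(J+1)\Lambda_1 .$$
The last assertion holds because $\gamma_0/\gamma_j\to\infty$ for $j\ge1$.
\end{proof}

\subsection{Solution of the reduced equations and positivity}

By \eqref{h}, \eqref{val} and Lemma \ref{fix}, the equations \eqref{fin} have the form
\begin{equation}\label{fin2}
\Phi_j(x_j)-\beta_j\Big(\frac2m\log\beta_j+h(\kappa_j)\Big)=O(\sigma^\infty),\qquad\nabla\Phi_j(x_j)=O(\sigma^\infty),
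\end{equation}
with continuous right-hand sides. Here $h(\kappa_j)=h_0+h_1\lambda\beta_j^2+O(\lambda^2)$.

\step{The interior bubbles.} For $j\ge1$ we have, in $C^1$ near $x_j$,
$$\Phi_j=\psi_z-\beta_jE(\cdot-x_j)+\lambda\Lambda_1^{-1}\Gamma\psi_z+O(\sigma^{10}),$$
by \eqref{phi} and because $\Gamma\nu_0=O(\beta_0\sigma^m)$ there. Multiply the two equations in \eqref{fin2} by $2$ and $2\beta_j$ respectively. Taken together for $1\le j\le J$, they become $\nabla\cE(z)+\lambda\nabla\cF(z)=O(\sigma^{10})$. After division by $\sigma^9$ this is
\begin{equation}\label{r1}
\mathbf v+\nabla^2\cE(z_*)\xi+\mu\nabla\cF(z_*)=o(1).
\end{equation}

\step{The bubble near the boundary.} Let $q=\psi_z/\varrho^m$. Since $n-1\ge m+2$, in $\cU\cap B$ we have
\begin{equation}\label{near}
v=\varrho^m\big(q+O(\sigma^9)\big)+\Gamma_0\nu_0,
\end{equation}
where the error is measured in $C^2$. Proposition \ref{des}(a) and \eqref{par} give
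$$D(z)=-\sigma^8+O(\sigma^9),\qquad q(x_0)=-\sigma^8+O(\sigma^9),\qquad\nabla q(x_0)=\sigma^6A\zeta+O(\sigma^7),$$
where $A>0$ is the Hessian of $\psi_{z_*}/\varrho^m$ at $p$. By \eqref{bog}, near $x_0$ the function $\Gamma_0\nu_0-E*\nu_0$ equals $\beta_0(2\log\sigma+O(1))$ and has gradient $O(\beta_0/\sigma)$. Consequently
$$\Phi_0(x_0)=\sigma^{m+8}(-1-2s+o(1)),\qquad\nabla\Phi_0(x_0)=\sigma^{m+6}(A\zeta+o(1)).$$
Also $\frac2m\beta_0\log\beta_0=-\sigma^{m+8}\big((2+\frac{16}m)s+o(1)\big)$. So for $j=0$ the equations \eqref{fin2} become
\begin{equation}\label{r2}
\frac{16s}m-1=o(1),\qquad A\zeta=o(1).
\end{equation}

The left-hand sides of \eqref{r1} and \eqref{r2} form an invertible affine map of $(\xi,\mu,\zeta,s)$, which vanishes at the centre of the parameter ball. By Brouwer's theorem, \eqref{fin} has a solution for every small $\sigma$, and $s\to m/16$ as $\sigma\to0$.

\step{Positivity.} Near $x_j$, $j\ge1$, the term $\Gamma\nu_j$ is large and positive, while the other terms of $v$ are bounded. In the rest of $\Omega\setminus\cU$ we have $v-\psi_{z_*}=o(1)\dist(\cdot,\de\Omega)^m$, so $v>0$ by admissibility. In $\cU\cap B$, \eqref{near} gives
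$$v(y)\ge\varrho(y)^m\big(c|y-y(z)|^2-\sigma^8-C\sigma^9\big)+\Gamma_0\nu_0(y).$$
Since $\Gamma_0>0$, this is positive unless $|y-y(z)|\le C\sigma^4$. For such $y$, and for $x\in\supp\nu_0$, both $\varrho(x)$ and $\varrho(y)$ equal $\sigma(1+o(1))$, and $|x-y|\le C\sigma^4$. By \eqref{bog},
$$\Gamma_0(x,y)\ge2\log\frac\sigma{|x-y|}-C\ge6|\log\sigma|-C .$$
Therefore
$$v(y)\ge\sigma^{m+8}(6s-1+o(1))=\sigma^{m+8}\Big(\frac{3m}8-1+o(1)\Big)>0,$$
because $m\ge3$.

As $\sigma\to0$ we have $\lambda\to0$ and $x_0\to p$. By Lemma \ref{red}, Theorem \ref{t3} follows once Proposition \ref{des} is proved.

\subsection{Proof of Proposition \ref{des}}\label{sdes}

In Steps 1--4 we work with kernels $\Gamma_V$. In Step 5 the potential is replaced by holes.

\step{Step 1. A field with a degenerate zero at $p$.} The functions $\Gamma_0f/\varrho^m$ with $f\in C_c^\infty(B)$ are dense in $C^2(\overline B)$. Indeed, for smooth $q$ we have $\varrho^mq=\Gamma_0f$ with $f$ smooth on $\overline B$. We can approximate $f$ in $L^l$, $l>n$, and $W^{n,l}\subset C^{m+2}(\overline B)$. Correcting by finitely many such functions, we can also match the $1$-jet at $p$ exactly.

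Hence there are $f_0,f_1,f_2\in C_c^\infty(B)$ such that $q_i=\Gamma_0f_i/\varrho^m$ have the following properties:
\begin{itemize}
\item $q_0>0$ on $\overline B\setminus\{p\}$, $q_0(p)=0$ and $\nabla q_0(p)=0$;
\item $A=\nabla^2q_0(p)$ is positive definite, and $p$ is not an eigenvector of $A$;
\item $q_1$ and $q_2$ have the same $1$-jets at $p$ as $1$ and $-\varrho$.
\end{itemize}
Choose $f_-\in C_c^\infty(B)$ with $f_-\ge|f_0|+|f_1|+|f_2|$. For small $\theta\in\R^2$ set
$$\psi^\theta=\varrho^m(q_0+\theta_1q_1+\theta_2q_2),\qquad f_+^\theta=f_-+f_0+\theta_1f_1+\theta_2f_2,\qquad V^\theta=\frac{f_-}{\psi^\theta}.$$
Then $f_+^\theta\ge0$, $V^\theta\ge0$ and $\psi^\theta=\Gamma f_+^\theta$, where $\Gamma=\Gamma_{V^\theta}$. Moreover
\begin{equation}\label{deg}
(D,t)(\psi^\theta)=(\theta_1,\ 4\theta_2\,p\cdot A^{-1}p)+O(|\theta|^2).
\end{equation}

Let $K_0(x),K_1(x),K_2(x)$ be the first variations of $D$, $t$ and $\frac12\int\psi^2$ at $\psi^\theta$ in the direction $\Gamma(x,\cdot)$. For $\theta=0$, with $\tilde\Gamma(x,y)=\Gamma(x,y)/\varrho(y)^m$, they are
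$$K_0(x)=\tilde\Gamma(x,p),\qquad K_1(x)=2A^{-1}p\cdot\nabla_y\tilde\Gamma(x,p),\qquad K_2=\Gamma\psi^0 .$$
We claim that at some point $a_1\in B\setminus\supp f_-$
\begin{equation}\label{wedge}
\nabla K_0\wedge\nabla K_1\ne0,\qquad\nabla K_0\wedge\nabla K_2\ne0 .
\end{equation}

Put $x=p+\ve X$ with $X\cdot p<0$, and let $X^*=X/|X|^2$. By \eqref{bog}, as $\ve\to0$ we have, locally in $C^1$,
$$\ve^mK_0\to\bar K_0:=\tfrac1m(-2p\cdot X^*)^m,\qquad\ve^{m+1}K_1\to\bar K_0\,(4mA^{-1}p+c'p)\cdot X^*,$$
for some constant $c'$. Since $A^{-1}p$ is not parallel to $p$, these two limits have independent gradients everywhere. The function $K_2$ is smooth up to the boundary and vanishes at $p$. It does not vanish there to infinite order, because $(-\Delta)^mK_2=\Lambda_1\psi^0$ near $p$. So $\ve^{-d}K_2$ tends to a non-zero homogeneous polynomial $\bar K_2$ of some degree $d\ge1$. The level sets of $\bar K_0$ are spheres through the origin. If $\nabla\bar K_0\wedge\nabla\bar K_2$ vanished identically, $\bar K_2$ would be constant, hence zero, on each of them. This is impossible, and the claim follows.

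Now fix $\cU$ so small that $\overline\cU$ avoids $a_1$ and $\supp f_-$, and that $\psi^0$ is admissible. Then fix a closed disc $\Theta$ about $0\in\R^2$ so small that:
\begin{itemize}
\item[(i)] $\psi^\theta$ is admissible and \eqref{wedge} holds at $a_1$ for all $\theta\in\Theta$;
\item[(ii)] $\theta\mapsto(D,t)(\psi^\theta)$ has non-zero degree on $\Theta$ with respect to $0$.
\end{itemize}
Property (ii) can be achieved by \eqref{deg}.

\step{Step 2. Point sources.} Partition $\supp f_-$ into small cells, and move the mass of $f_+^\theta$ in each cell to one point of the cell. Call these points $a_2,\dots,a_J$. Add a tiny positive mass at each of $a_1,\dots,a_J$. This gives a measure $\sum_j\alpha_j\delta_{a_j}$, with weights $\alpha_j>0$ continuous in $\theta$. Next multiply $V^\theta$ by a cut-off function that vanishes in tiny neighbourhoods of the $a_j$. By \eqref{res}, this changes $\Gamma$ as little as we please, both uniformly and in $C^l$ away from $\supp f_-$.

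The new function $\psi^\theta=\sum_j\alpha_j\Gamma(a_j,\cdot)$ is close to the old one in $C^l$ near $\overline\cU\cup\de B$, and in every $L^l$. On compact subsets of $B$ it is bounded below by the old one minus an arbitrarily small constant. To see this, replace $\Gamma$ by the continuous kernel $\min(\Gamma,T)$ with $T$ large. Hence (i) and (ii) still hold. We keep the notation $V^\theta,\Gamma,\psi^\theta,K_i$ for the new objects.

\step{Step 3. Turning the sources into a critical point of $\cE$.} We surround each $a_j$ by a small absorbing shell. Fix a smooth radial $W\ge0$ with $\int W=1$, supported in $1\le|Y|\le2$, and let $U=E*W$. Then $\nabla U(0)=0$, and $\nabla^2U(0)$ is negative definite because $\Delta E<0$ away from $0$. For small $\ve$ set
$$L=\log\frac1\ve,\qquad c=L^{-1/2},\qquad\ve_j=\ve\alpha_j^{1/m},\qquad W_j=\ve_j^{-n}W\Big(\frac{\cdot-a_j}{\ve_j}\Big).$$
Let $\mathbf W=\sum_jW_j$, and let $\Gamma'$ be the kernel of $V^\theta+c\mathbf W$. The errors below are uniform in $\theta$, and they hold with any fixed number of derivatives in the rescaled variables.

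Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbf W\,dy)$, which we identify with $L^2(W\,dY)^J$. Let $1_j$ be the indicator of the $j$-th shell, and $\Pi$ the projection onto the span of the $1_j$. The operator $Tf=\Gamma(f\mathbf W)$ is non-negative, and
$$T=2L\Pi+T_0+O(\ve),$$
where $T_0$ does not depend on $\ve$ and commutes with the reflection $Y\mapsto-Y$ of each single shell. Put $S=(c^{-1}+T)^{-1}$. Then $\|S\|\le c$. Applying $S$ to $(c^{-1}+T)1_j=(2L+c^{-1})1_j+O(1)$ gives
\begin{equation}\label{S1}
S1_j=\tfrac12c^2\,(1_j+O(c)).
\end{equation}

Let $x=a_j+\ve_jX$ with $|X|\le\frac12$. The function $F_x=\Gamma(\delta_x-W_j)$ equals $E(X-Y)-U(Y)+O(\ve)$ on the $j$-th shell, and $O(\ve)$ on the others. With $G_x=F_x-c^{-1}1_j$ we have $S\Gamma(x,\cdot)=1_j+SG_x$. Hence \eqref{res} yields, for $x'=a_i+\ve_iX'$ with $|X'|\le\frac12$,
\begin{align}
\Gamma'(x,\cdot)&=\Gamma(\delta_x-W_j)-\Gamma(\mathbf W\,SG_x),\label{c1}\\
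\Gamma'(x,x')&=\iint\Gamma\,d(\delta_x-W_j)\,d(\delta_{x'}-W_i)+c^{-1}\delta_{ij}-\langle G_x,SG_{x'}\rangle .\label{c2}
\end{align}
By \eqref{S1}, the last scalar product is $\frac12\delta_{ij}+O(c)$. Therefore $\Gamma'(x,x')=O(c)$ for $i\ne j$, and
$$H'(x,x)=2\log\ve_j+c^{-1}-2U(X)+C_W+O(c),$$
where $C_W$ depends only on $W$.

Write $x_j=a_j+\ve_jX_j$ and $\beta_j=\bar\beta\alpha_jB_j$, where $\bar\beta$ is defined by
$$\tfrac2m\log\bar\beta=2\log\ve+c^{-1}-2U(0)+C_W-h_0 .$$
Note that $\bar\beta=o(\ve)$. For the kernel $\Gamma'$ we obtain
\begin{equation}\label{Ec}
\bar\beta^{-2}\cE=\sum_j\alpha_j^2B_j^2\Big(2U(0)-2U(X_j)-\frac2m\log B_j+\frac1m\Big)+O(c).
\end{equation}
The leading term has a non-degenerate critical point at $X_j=0$, $B_j=1$, with block diagonal Hessian. So $\cE$ has a critical point $z^\theta$ nearby, continuous in $\theta$. Write configurations as $z=(x_1,\hat z)$. Then the Hessian of $\cE$ with respect to $\hat z$ is invertible at $z^\theta$.

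Dropping the errors $O(\ve)$ in $T$ and $F_x$ changes $S$ by $O(c^2\ve)$, and so changes $\bar\beta^{-2}\cE$ by $O(\ve)$, by \eqref{c2}. The resulting function is even in each $X_j$ separately. Hence at $z^\theta$:
\begin{equation}\label{even}
\begin{split}
&X_j=O(\ve)\text{ for all }j,\text{ and the mixed second derivatives of }\bar\beta^{-2}\cE\\
&\text{in }X_1\text{ and any one of }B_1,\dots,B_J,X_2,\dots,X_J\text{ are }O(\ve).
\end{split}
\end{equation}

Next, \eqref{S1} and \eqref{c1} show that
$$\Gamma'(x,\cdot)=\frac c2\sum_i(\delta_{ij}+O(c))\,\Gamma W_i+\mathcal R .$$
Here $\mathcal R$ is the potential of $\delta_x-W_j$ and of densities that are bounded in $L^2(\mathbf W\,dy)$ and have zero mass on each shell. Thus $\mathcal R\ge-C$ everywhere, and $\mathcal R=O(\sqrt\ve)$ at distance at least $\sqrt\ve$ from the $a_i$. Also $\mathcal R=O(\ve)$ in $L^2(B)$ and in $C^l$ away from the $a_i$. Within distance $\sqrt\ve$ of $a_j$ we have $c\,\Gamma W_j\ge cL/2\to\infty$.

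It follows that $2\psi_{z^\theta}/(c\bar\beta)$ tends to $\psi^\theta$ in $L^2$ and in $C^l$ away from the $a_j$, and that it is large near them. So $\psi_{z^\theta}$ is admissible. By (ii) we can choose $\theta$ such that $D(z^\theta)=t(z^\theta)=0$.

Solve $\de_{\hat z}\cE=0$ for $\hat z=\hat z(x_1)$ near $z^\theta$. Let $\hat\cE,\hat\cF,\hat D,\hat t$ be the resulting functions of $x_1$, and let $x_*$ be the first point of $z^\theta$. We compute the variation $\dot\psi$ of $\psi_z$ when $x_1$ moves from $x_*$ with unit velocity $e$. We measure errors in $L^2(B)$ and in $C^l$ near $\overline\cU$.

The variable $X_1$ has velocity $e/\ve_1$. By \eqref{even} the other rescaled variables have velocity $O(1)$, so their contribution to $\dot\psi$ is $O(c\bar\beta)$. By \eqref{c1}, the motion of $x_1$ itself contributes
$$\beta_1\Big(e\cdot\nabla_x\Gamma(x_*,\cdot)-\ve_1^{-1}\Gamma\big(\mathbf W\,S(e\cdot\nabla_XF_x)\big)\Big).$$
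Since $X_1=O(\ve)$, the function $e\cdot\nabla_XF_x$ is, up to $O(\ve)$, a bounded odd function on the first shell. So its image under $S$ is, up to $O(c\ve)$, an odd function of norm $O(c)$ on that shell. The corresponding potential is $O(c\ve)$. Altogether
$$\dot\psi=\beta_1\big(e\cdot\nabla_x\Gamma(a_1,\cdot)+o(1)\big).$$
The quartic term of $\cF$ contributes only $O(\bar\beta^4)=o(c\bar\beta^2)$. Hence, up to positive factors, $\nabla\hat D,\nabla\hat t,\nabla\hat\cF$ at $x_*$ equal $\nabla K_0,\nabla K_1,\nabla K_2$ at $a_1$, plus $o(1)$. We fix $\ve$ so small that, by \eqref{wedge}, at the point $x_*$
\begin{equation}\label{open}
\nabla\hat\cE=0,\qquad\hat D=\hat t=0,\qquad\nabla\hat D\wedge\nabla\hat t\ne0,\qquad\nabla\hat D\wedge\nabla\hat\cF\ne0 .
\end{equation}
From now on $V$ and $\Gamma$ denote the potential and kernel just constructed.

\step{Step 4. Making the critical point degenerate.} All gradients of $\hat D,\hat t,\hat\cF$ in this step are taken at $x_*$. By \eqref{open} there are vectors $\tau_0$ and $e$ with
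$$\nabla\hat D\cdot\tau_0=0,\qquad\nabla\hat t\cdot\tau_0=1,\qquad\nabla\hat\cF\cdot\tau_0\ne0,\qquad\nabla\hat D\cdot e\ne0 .$$
Let $\beta_*$ be the weight at $x_*$. Lemma \ref{lens} gives an affine family of smooth functions $W_\eta\ge0$, with compact support in $\{|Y|\ge1\}$ and indexed by $\eta$ in a closed ball $\mathcal D\subset\R^{9n}$ about $0$, with the following properties. Put
$$F_\eta(X)=\tfrac12\nabla^2\hat\cE(x_*)X\cdot X-4\beta_*^2(E*W_\eta)(X).$$
\begin{itemize}
\item[(A)] The map $\eta\mapsto\big(\de_s^j[\nabla F_\eta(s\tau_0)]_{s=0}\big)_{0\le j\le8}$ is linear and invertible.
\item[(B)] For all $\eta\in\mathcal D$, the form $\nabla^2F_\eta(0)$ is positive definite on $\tau_0^\perp$, and $\de_s^{10}[F_\eta(s\tau_0)]_{s=0}$ has the sign of $-\nabla\hat\cF\cdot\tau_0$.
\end{itemize}

Take a new small $\ve$, and let $L=\log(1/\ve)$. Define
$$V_\eta=V+\tilde V,\qquad\tilde V=\frac{\ve^2}L\,\ve^{-n}W_\eta\Big(\frac{\cdot-x_*}\ve\Big),$$
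and mark the quantities belonging to $V_\eta$ with a prime. Let $x_1=x_*+\ve X$ with $|X|\le\frac12$. The following estimates hold with any fixed number of derivatives in $(X,\hat z)$. On $\supp\tilde V$,
$$\psi_z(x_*+\ve Y)=\beta_1(2L+E(X-Y))+b(\hat z)+O(\ve),$$
with $b$ smooth and independent of $\ve$. By \eqref{res}, $\psi_z'=\psi_z-\Gamma(\tilde V\psi_z')$, and the measure $\tilde V\psi_z'$ has total variation $O(\ve^2)$. So $\psi'_z-\psi_z=O(\ve^2L)$ uniformly, admissibility persists, and $D$, $t$, $\cF$ change by $O(\ve^2L)$. Moreover
$$\cE'(z)-\cE(z)=-\int\tilde V\psi_z\psi_z'\,dy=-4\ve^2\beta_1^2(E*W_\eta)(X)+\mathfrak p(\hat z)+O(\ve^2/L),$$
where $\mathfrak p=O(\ve^2L)$ does not depend on $X$. The solution $\hat z(x_1)$ therefore changes by $O(\ve^2L)$, while it varies by $O(\ve)$ as $X$ varies. We conclude that, in every $C^l(\{|X|\le\frac12\})$ and uniformly in $\eta$,
\begin{equation}\label{conv}
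\begin{aligned}
\ve^{-2}\nabla_X\hat\cE'&\to\nabla F_\eta,&\qquad\ve^{-1}\nabla_X\hat\cF'&\to\nabla\hat\cF,\\
\ve^{-1}\hat D'&\to\nabla\hat D\cdot X,&\ve^{-1}\hat t'&\to\nabla\hat t\cdot X .
\end{aligned}
\end{equation}

\step{Step 5. Holes, and conclusion.} For fixed $\ve$, apply Lemma \ref{holes} to the family $V_\eta$. If the mesh is small enough in terms of $\ve$, we obtain perforated balls $\Omega_\eta$, continuous in $\eta$, for which admissibility and \eqref{conv} still hold. Now the primes refer to $\Omega_\eta$.

For $s$ near $0$, define $X(s)$ in the plane spanned by $\tau_0$ and $e$ by the equations
$$\hat t'=\ve s,\qquad\hat D'=-(\ve s)^8 .$$
By \eqref{conv}, $X(s)\to s\tau_0$ smoothly as $\ve\to0$. So the continuous map
$$\eta\mapsto\Big(\de_s^j\big[\ve^{-2}\nabla_X\hat\cE'(X(s))\big]_{s=0}\Big)_{0\le j\le8}$$
converges uniformly on $\mathcal D$ to the map in (A). For small $\ve$ it has a zero $\eta$.

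Take $\Omega=\Omega_\eta$, $x_1(\sigma)=x_*+\ve X(\sigma/\ve)$ and $z(\sigma)=(x_1(\sigma),\hat z'(x_1(\sigma)))$. Then (a) holds, and $\nabla\cE(z(\sigma))=O(\sigma^9)$. In particular $\tau\in\ker\nabla^2\cE(z_*)$. This kernel has the same dimension as that of the Hessian of $\hat\cE'$, which is at most $1$ by (B). This proves (b). Finally,
$$9!\,\mathbf v\cdot\tau=\de_\sigma^{10}[\cE(z(\sigma))]_{\sigma=0},$$
so (c) follows from (B) and \eqref{conv}.\hfill$\square$

\section*{Appendix}

\begin{lemma}\label{lin}
The map $(\phi,\ell)\mapsto\phi-\cI(2mQ\phi)-\ell\cdot Z$ is an isomorphism from $\cX'\times\R^n$ onto $\cX$.
\end{lemma}

\begin{proof}
The map $(\phi,\ell)\mapsto\phi-\ell\cdot Z$ is an isomorphism. For $\|\phi\|\leq1$, the function $\cI(Q\phi)$ is a bounded multiple of $\log(1+|y|)$ plus a function bounded in the Lipschitz and uniform norms. So $\phi\mapsto\cI(Q\phi)$ is compact, and it suffices to prove injectivity.

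Let $Z_0=(1-|y|^2)/(1+|y|^2)$. Differentiating the bubble with respect to dilations and translations gives
$$\int QZ_0\,dy=0,\qquad E*(2mQZ_0)=Z_0+1,\qquad E*(2mQZ)=Z .$$
Suppose that $\phi=E*(2mQ\phi)+C+\ell\cdot Z$. Integration against $QZ_0$ gives $\int Q\phi\,dy=0$, and integration against $QZ$ gives $\ell=0$. Thus $\phi$ is bounded. After stereographic projection it satisfies
$$\phi(\xi)=C'+\frac n{|S^n|}\int_{S^n}E(\xi-\xi')\phi(\xi')\,d\xi',\qquad\int_{S^n}\phi\,d\xi=0 .$$
This integral operator acts on spherical harmonics of degree $l\ge1$ as multiplication by $n!\,(l-1)!/(l+n-1)!$; see \cite{bec}. This number equals $1$ only for $l=1$. So $\phi$ is a combination of $Z_0$ and the components of $Z$, and $\phi\in\cX'$ forces $\phi=0$.
\end{proof}

\begin{lemma}\label{lens}
For every symmetric matrix in place of $\nabla^2\hat\cE(x_*)$, every $\tau_0\ne0$, every $\beta_*>0$ and either choice of sign in (B), there is a family $W_\eta$ as required in Step 4.
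\end{lemma}

\begin{proof}
Let $\mathcal C=\{1<\dist(Y,\R\tau_0)<2\}$ and fix a ball $\mathcal O\Subset\mathcal C$. The linear map
$$\mathcal J(W)=\big(\de_s^j[\nabla(E*W)(s\tau_0)]_{s=0}\big)_{0\le j\le9}$$
maps $C_c^\infty(\mathcal O)$ onto $(\R^n)^{10}$. Otherwise we would have $\sum_j(\tau_0\cdot\nabla)^j(v_j\cdot\nabla E)=0$ on $\mathcal O$, with vectors $v_j$ not all zero. By analyticity this would hold on $\R^n\setminus\{0\}$, and by homogeneity each term would vanish. Then $v_j\cdot\nabla E$ would be a polynomial along lines parallel to $\tau_0$. Since it decays at infinity, $v_j=0$, a contradiction.

Let $w\geq0$ be a smooth function of $\dist(Y,\R\tau_0)$ that is positive exactly on $\mathcal C$. Let $W^R=w\,\chi_1(Y\cdot\tau_0/R)$, where we take $\chi_1\geq0$ even. The component $j=0$ of $\mathcal J(W^R)$ vanishes by symmetry. The other components tend to $0$ as $R\to\infty$, because derivatives of $E$ of order at least two are integrable on $\mathcal C$ and $w$ is invariant along $\tau_0$. Likewise $\nabla^2(E*W^R)(0)$ tends to a matrix that annihilates $\tau_0$, is rotation invariant on $\tau_0^\perp$, and has trace $\int w\Delta E<0$.

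Take $R$ large and add a small element of $C_c^\infty(\mathcal O)$. We obtain $W_+\ge0$, positive on $\overline{\mathcal O}$, such that $\mathcal J(W_+)=0$ and $\nabla^2(E*W_+)(0)$ is negative definite on $\tau_0^\perp$.

Now choose $W_-\in C_c^\infty(\mathcal O)$ so that the corresponding function $F$ satisfies $\nabla F(s\tau_0)=\pm s^9\tau_0+O(s^{10})$, with the desired sign. Choose $W^1,\dots,W^{9n}\in C_c^\infty(\mathcal O)$ on which the components $0\le j\le8$ of $\mathcal J$ form a basis. Then
$$W_\eta=W_-+N_0W_++\sum_i\eta_iW^i$$
has the required properties if $N_0$ is large and $\mathcal D$ is small.
\end{proof}

\begin{lemma}\label{holes}
Let $V\geq0$ belong to a compact continuous family of smooth functions supported in a compact set $\mathcal K\subset B$. Let $\mathcal N\subset B\setminus\mathcal K$ be compact. For small $h>0$ enumerate the points $y_i\in h\mathbb Z^n\cap\mathcal K$, and set
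$$c_i=h^n(V(y_i)+h),\qquad\ve_i=e^{-1/(2c_i)},\qquad\Omega_h=B\setminus\bigcup_i\overline{B_{\ve_i}(y_i)} .$$
Extend $\Gamma_{\Omega_h}$ by zero in the holes. As $h\to0$, the following hold uniformly in $V$.
\begin{itemize}
\item[(i)] $\Gamma_{\Omega_h}(x,\cdot)-\Gamma_V(x,\cdot)\to0$ in $L^2(B)$ and in $C^l_{\loc}(\overline B\setminus\mathcal K)$ for every $l$, together with all derivatives in $x$, uniformly for $x\in\mathcal N$.
\item[(ii)] Let $z$ range over a compact set of configurations with points in $\mathcal N$. If $\psi_z$ is admissible for $\Gamma_V$, then it is admissible for $\Gamma_{\Omega_h}$ when $h$ is small.
\end{itemize}
\end{lemma}

Statement (i) implies that $\cE$, $\cF$, $D$ and $t$ converge in every $C^l$, which is what Step 5 uses.

\medskip
\begin{proof}
We have $\ve_i=O(h^\infty)$ and $\log(1/\ve_i)\le h^{-n-1}$. The function
$$\phi(r)=2\int_1^r(1-s^{-2})^{m-1}\frac{ds}s=2\log r+e_0+\tilde\phi(r)$$
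is positive for $r>1$ and vanishes exactly to order $m$ at $r=1$. Here $\tilde\phi$ is a combination of $r^{-2},\dots,r^{2-2m}$, so $\phi(|y|)$ and $\tilde\phi(|y|)$ are $m$-polyharmonic for $y\neq0$.

For $x\in\mathcal N$ consider the linear system
\begin{equation}\label{nys}
\big(1+c_i(e_0+H_0(y_i,y_i))\big)s_i+\sum_{k\ne i}c_k\Gamma_0(y_i,y_k)s_k=\Gamma_0(x,y_i),
\end{equation}
where $H_0$ is the regular part of $\Gamma_0$. It is a Riemann-sum discretization of $s+\Gamma_0(Vs)=\Gamma_0(x,\cdot)$, whose unique solution is $\Gamma_V(x,\cdot)$. The singularity of $\Gamma_0$ is logarithmic, so the sums in \eqref{nys} map bounded vectors to asymptotically equicontinuous ones. By the Arzel\`a--Ascoli argument and uniqueness for the limit equation, \eqref{nys} is uniformly invertible in the maximum norm, and
$$s_i=\Gamma_V(x,y_i)+o(1).$$

Define the function
$$\Psi(y)=\Gamma_0(x,y)-\sum_ic_is_i\Big(\Gamma_0(y_i,y)-\tilde\phi(|y-y_i|/\ve_i)\Big),$$
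which solves $(-\Delta)^m\Psi=\Lambda_1\delta_x$ in $\Omega_h$. For $r=|y-y_i|\le h/2$ we can write
\begin{equation}\label{loc}
\Psi=c_is_i\,\phi(r/\ve_i)+\Theta_i(y).
\end{equation}
Here $\Theta_i(y_i)=O(h^\infty)$ by \eqref{nys}, $|\nabla\Theta_i|\le C$, and higher derivatives of $\Theta_i$ are bounded by powers of $1/h$. So the Dirichlet data of $\Psi$ are $O(h^\infty)$ on $\de B$, and also on each hole when measured at the scale $\ve_i$.

Let $\mathfrak r=\Gamma_{\Omega_h}(x,\cdot)-\Psi$. Cutting off its boundary data at these scales, we get a function $\mathfrak r_0$ with $\|\nabla^m\mathfrak r_0\|_{L^2}=O(h^\infty)$, since this norm is scale invariant. By Dirichlet's principle, $\mathfrak r-\mathfrak r_0$ is $O(h^\infty)$ in $H^m_0(\Omega_h)\subset W^{1,n}_0(B)$. For $f\in W^{1,n}_0(B)$, the mean of $|f|$ over a ball of radius $r$ is at most $C(1+|\log r|)\|\nabla f\|_{L^n}$. Hence the mean of $|\mathfrak r|$ is $O(h^\infty)$ on every ball of radius comparable to the distance from the nearest $y_i$. Interior and boundary estimates show that $\mathfrak r=O(h^\infty)$, with all derivatives measured at that scale.

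At distance at least $h^{n+2}$ from all the $y_i$ we therefore have
\begin{equation}\label{far}
\Gamma_{\Omega_h}(x,y)=\Gamma_0(x,y)-\sum_ic_is_i\Gamma_0(y_i,y)+O(h^\infty)=\Gamma_V(x,y)+o(1).
\end{equation}
Away from $\mathcal K$ this holds with all derivatives in $y$. The remaining set has measure $o(1)$, and $\Gamma_{\Omega_h}(x,\cdot)$ is bounded there by \eqref{loc}. The construction is linear in $\Gamma_0(x,\cdot)$, so it also applies to derivatives in $x$. This proves (i).

For (ii), sum over the points of $z$ with their weights. Since $\psi_z>0$ on $\mathcal K$, the coefficient of $\phi$ in \eqref{loc} is now at least $h^{n+1}/C$. For $\ve_i\le r\le2\ve_i$, the remainder $\Theta_i+\mathfrak r$ has zero Dirichlet data on the hole. So it is $O(h^\infty)(r/\ve_i-1)^m$, and is dominated by the first term. For $2\ve_i\le r\le h^{n+2}$ the remainder is $O(h^{n+2})$, and is again dominated. In the rest of $\Omega_h$, admissibility follows from \eqref{far} and (i).
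\end{proof}

\begin{thebibliography}{99}
\bibitem{bec} \textsc{W. Beckner}, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.
\bibitem{CM} \textsc{D. Cioranescu, F. Murat}, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser (1997), 45--93.
\bibitem{DMR} \textsc{M. del Pino, M. Musso, B. Ruf}, \emph{New solutions for Trudinger--Moser critical equations in $\R^2$}, J. Funct. Anal. \textbf{258} (2010), 421--457.
\bibitem{dru} \textsc{O. Druet}, \emph{Multibumps analysis in dimension 2: quantification of blow-up levels}, Duke Math. J. \textbf{132} (2006), 217--269.
\bibitem{DT} \textsc{O. Druet, P.-D. Thizy}, \emph{Multi-bump analysis for Trudinger--Moser nonlinearities. I. Quantification and location of concentration points}, J. Eur. Math. Soc. \textbf{22} (2020), 4025--4096.
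\bibitem{GGS} \textsc{F. Gazzola, H.-C. Grunau, G. Sweers}, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. \textbf{1991}, Springer (2010).
\bibitem{GMNP} \textsc{M. Grossi, G. Mancini, D. Naimen, A. Pistoia}, \emph{Bubbling nodal solutions for a large perturbation of the Moser--Trudinger equation on planar domains}, arXiv:1903.02060.
\bibitem{mar} \textsc{L. Martinazzi}, \emph{A threshold phenomenon for embeddings of $H^m_0$ into Orlicz spaces}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 493--506.
\bibitem{MP} \textsc{L. Martinazzi, M. Petrache}, \emph{Asymptotics and quantization for a mean-field equation of higher order}, Comm. Partial Differential Equations \textbf{35} (2010).
\bibitem{MS} \textsc{L. Martinazzi, M. Struwe}, \emph{Quantization for an elliptic equation of order $2m$ with critical exponential non-linearity}, Math. Z. \textbf{270} (2012), 453--486; arXiv:1003.1329.
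\bibitem{MTV} \textsc{L. Martinazzi, P.-D. Thizy, J. V\'etois}, \emph{Sign-changing blow-up for the Moser--Trudinger equation}, J. Funct. Anal. \textbf{282} (2022); arXiv:2104.04959.
\bibitem{RW} \textsc{F. Robert, J.-C. Wei}, \emph{Asymptotic behavior of a fourth order mean field equation with Dirichlet boundary condition}, Indiana Univ. Math. J. \textbf{57} (2008), 2039--2060.
\bibitem{str} \textsc{M. Struwe}, \emph{Quantization for a fourth order equation with critical exponential growth}, Math. Z. \textbf{256} (2007), 397--424.
\bibitem{SX} \textsc{L. Sun, J. Xiong}, \emph{Classification theorems for solutions of higher order boundary conformally invariant problems, I}, J. Funct. Anal. \textbf{271} (2016), 3727--3764.
\end{thebibliography}
\end{document}
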